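# A Short Proof of the Classification of Semibounded Representations of Hilbert Loop Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a simple Hilbert–Lie group and $\phi$ a finite order automorphism giving one of the seven locally affine root systems of infinite rank. Neeb classified the irreducible semibounded unitary representations of the doubly extended loop group $\hat{\mathcal L}_\phi(K)$ by Weyl group orbits of extremal weights. We give a short proof of his full theorem. It passes from affine Kac–Moody algebras to infinite rank by elementary estimates whose constants do not depend on the rank. It needs no holomorphic induction, no Sobolev or complex loop groups, and no classification of bounded representations.

## Introduction

Unitary representations of infinite-dimensional Lie groups become tractable once a condition is imposed on the spectra of their generators. Let $(\pi,\mathcal H)$ be a unitary representation of a Lie group $G$ with Lie algebra $\mathfrak g$. Suppose that it is *smooth*, meaning that the space $\mathcal H^\infty$ of smooth vectors is dense, and put
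$$s_\pi(x):=\sup\operatorname{Spec}(i\,\mathrm d\pi(x))=\sup\{\langle i\,\mathrm d\pi(x)u,u\rangle : u\in\mathcal H^\infty,\ \|u\|=1\},\qquad x\in\mathfrak g .$$
This function is convex, positively homogeneous and $\operatorname{Ad}(G)$-invariant. The points near which it is bounded above therefore form an open invariant convex cone $W_\pi$. The representation is *semibounded* if $W_\pi\neq\emptyset$.

A *Hilbert–Lie algebra* is a real Hilbert space with a continuous Lie bracket for which every $\operatorname{ad}x$ is skew-symmetric. Let $\mathfrak k$ be one that is infinite-dimensional and simple, i.e., without non-trivial closed ideals. Let $K$ be its $1$-connected group and $\phi$ an isometric automorphism of order $N$. From the twisted loop algebra
$$\mathcal L_\phi(\mathfrak k)=\{\xi\in C^\infty(\mathbb R,\mathfrak k):\xi(t+2\pi/N)=\phi^{-1}\xi(t)\}$$
one builds the double extension $\mathfrak g=\mathbb R\oplus\mathcal L_\phi(\mathfrak k)\oplus\mathbb R$, with bracket
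$$[(z_1,\xi_1,t_1),(z_2,\xi_2,t_2)]=\Big(\frac1{2\pi}\int_0^{2\pi}\langle\xi_1',\xi_2\rangle,\ [\xi_1,\xi_2]+t_1\xi_2'-t_2\xi_1',\ 0\Big).$$
From now on $G=\hat{\mathcal L}_\phi(K)$ is the corresponding $1$-connected Lie group.

Fix a maximal abelian subalgebra $\mathfrak t\subseteq\mathfrak k^\phi$ and put
$$\mathfrak t_{\mathfrak g}:=\mathbb R\oplus\mathfrak t\oplus\mathbb R,\qquad T_G:=\exp\mathfrak t_{\mathfrak g},\qquad c:=(i,0,0),\qquad d:=(0,0,-i).$$
The character group $\hat T_G$ is viewed as a subgroup of $i\mathfrak t_{\mathfrak g}'$. Let $\hat{\mathcal W}$ and $\hat{\mathcal Q}$ be the Weyl group and the root group of $(\mathfrak g,\mathfrak t_{\mathfrak g})$, and let $\mathcal W\subseteq\hat{\mathcal W}$ be the Weyl group of $(\mathfrak k^\phi,\mathfrak t)$. Define
$$\mathcal P^+:=\{\mu\in\hat T_G:\inf(\hat{\mathcal W}\mu)(d)>-\infty\},\qquad \mathcal P_d^+:=\{\mu\in\mathcal P^+:\mu(d)=\min(\hat{\mathcal W}\mu)(d)\}.$$
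As in [Ne14], the $\mathbb Z$-graded system $\Delta_c$ of compact roots is assumed to be one of $A_J^{(1)}$, $B_J^{(1)}$, $C_J^{(1)}$, $D_J^{(1)}$, $B_J^{(2)}$, $C_J^{(2)}$, $BC_J^{(2)}$ (Definition 1.1).

**Theorem 1** (Neeb [Ne14]). *An irreducible semibounded representation of $G$ is determined up to equivalence by its set of $\mathfrak t_{\mathfrak g}$-weights. The sets that occur are exactly*
$$\mathcal P_\lambda:=\operatorname{conv}(\hat{\mathcal W}\lambda)\cap(\lambda+\hat{\mathcal Q}),\qquad\lambda\in\pm\mathcal P^+:=\mathcal P^+\cup-\mathcal P^+,$$
*and they satisfy $\operatorname{Ext}(\operatorname{conv}\mathcal P_\lambda)=\hat{\mathcal W}\lambda$. An element $\mu\in\mathcal P^+$ lies in $\mathcal P_d^+$ if and only if $\mu_c:=\mu(c)$ satisfies*
$$\mu_c\ge0,\qquad|\mu(\check\alpha)|\le\frac{2\mu_c}{(\alpha,\alpha)},\qquad|\mu(\check\beta)|\le\frac{4\mu_c}{(\beta,\beta)}\qquad\text{for }(\alpha,1),(\beta,0)\in\Delta_c.\tag{1}$$
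*The equivalence classes are parametrized by $\pm\mathcal P^+/\hat{\mathcal W}\cong\pm\mathcal P_d^+/\mathcal W$.*

The only earlier proof known to us is the original one. It extends holomorphic induction [Ne13] to Fréchet–Lie groups, which requires groups of $H^1$-loops, their complexifications, and a theory of analytic operator-valued positive definite functions. It also uses the classification of bounded representations of Hilbert–Lie groups [Ne98, Ne12] and results on Coxeter group orbits [HN14]. Semiboundedness is obtained from holonomy maps and Arveson spectra.

We use none of these. Existence and uniqueness both follow from one induction, which bounds a product of $m$ Lie algebra elements applied to a vector of lowest energy (Lemma 4.2). Semiboundedness follows from a second induction (Lemma 5.1).

We take as given the objects needed to state the theorem, namely the group $G$ and the root decomposition. Apart from basic Lie theory and functional analysis, the only further input is the textbook theory of affine Kac–Moody algebras of finite rank [Ka90]. The original proof also rests on that theory, through [Ne10].

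**Structure of the paper:** Section 1 exhausts $\mathfrak g_{\mathbb C}$ by affine subalgebras. Section 2 forms the direct limit $L(\lambda)$ of their highest weight modules and reads off from it the assertions on Weyl group orbits. In Section 3 we find an extremal weight vector in every irreducible semibounded representation, by taking a point of maximal norm in a joint spectrum. Section 4 integrates $L(\lambda)$ to $G$ and shows that such a vector determines the representation. Section 5 proves semiboundedness and Theorem 1, and Section 6 records two open questions.

Several ideas come from earlier work. Averaging in $W_\pi$ and passing to the lowest eigenspace of $d$ are taken from [Ne14]. The direct limit construction is from [Ne10], and the orbit statements in Proposition 2.4 go back to [Ne10, HN14]; we prove the cases we need. The search for an extremal weight in a bounded representation follows the idea of [Ne98] (see also [NR24]).

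In finite rank, highest weight modules have been integrated by means of norm estimates in [GW84, Su88, TL99]; see also [KP84]. Our passage from estimates to a group representation is a version of the usual analytic vector argument (cf. [Me11, Ne11]). Lemma 4.2 is the familiar normal ordering recursion, measured in a suitable norm. The recursion in Lemma 5.1 comes from conformal field theory ([BS90], [CTW21, Prop. 3.3]). What we add is the observation that these two recursions are uniform in the rank and suffice for Theorem 1. For later work on Hilbert loop algebras and on holomorphic induction, see [MN15a, MN15b, Ni23].

### Notation

Hermitian forms are linear in the first argument, and a prime on a space denotes its topological dual. For $x,y\in\mathfrak g$ we put $(x+iy)^*:=-x+iy$. A module over a $*$-subalgebra of $\mathfrak g_{\mathbb C}$ is *unitary* if it is a pre-Hilbert space with $\langle xu,w\rangle=\langle u,x^*w\rangle$. On $\mathcal H^\infty$ we often write $xu$ for $\mathrm d\pi(x)u$. For $\mu\in i\mathfrak t_{\mathfrak g}'$ we put $\mu_c:=\mu(c)$, $\mu_d:=\mu(d)$ and $\bar\mu:=\mu|_{\mathfrak t}$. Finally, $e_n(t):=e^{int}$.

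## 1 Double extensions of twisted loop algebras and groups

In this section we fix the root data, describe the affine subalgebras of $\mathfrak g_{\mathbb C}$, and state the standard facts used later.

### 1.1 Root decomposition

Extend the scalar product to a hermitian one on $\mathfrak k_{\mathbb C}$, so that $(\operatorname{ad}X)^*=\operatorname{ad}X^*$. For $\alpha\in i\mathfrak t'$ define $\alpha^\sharp\in i\mathfrak t$ by $\alpha(h)=\langle h,\alpha^\sharp\rangle$, and put $(\alpha,\beta):=\alpha(\beta^\sharp)$.

By Schue's root decomposition [Sch61], the space $\mathfrak k_{\mathbb C}^n:=\{X:\phi^{-1}X=e^{2\pi in/N}X\}$ is the Hilbert direct sum of its $\mathfrak t$-weight spaces $\mathfrak k_{\mathbb C}^{(\alpha,n)}$. Maximality of $\mathfrak t$ gives $\mathfrak k_{\mathbb C}^{(0,0)}=\mathfrak t_{\mathbb C}$. The root spaces of $\mathfrak g_{\mathbb C}$ are
$$\mathfrak g_{\mathbb C}^{a}=e_n\otimes\mathfrak k_{\mathbb C}^{(\alpha,n)},\qquad a=(\alpha,n)\ne(0,0),$$
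where $a$ is the functional with $a_c=0$, $\bar a=\alpha$ and $a_d=n$. An element $x$ has *degree* $n$ if $[d,x]=nx$.

**Definition 1.1.** Let $\Delta_n$ be the set of non-zero weights of $\mathfrak k_{\mathbb C}^n$. The *compact roots* are the elements of $\Delta_c:=\{(\alpha,n):n\in\mathbb Z,\ \alpha\in\Delta_n\}$. Our standing assumption means that, for an infinite orthogonal basis $(\varepsilon_j)_{j\in J}$ of $i\mathfrak t'$ with all $\varepsilon_j$ of the same length, the sets $\Delta_n$ are as follows.

| type | $n$ even | $n$ odd |
|---|---|---|
| $X_J^{(1)}$, $X=A,B,C,D$ | $X_J$ | $X_J$ |
| $B_J^{(2)}$ | $B_J$ | $\{\pm\varepsilon_j\}$ |
| $C_J^{(2)}$ | $C_J$ | $D_J$ |
| $BC_J^{(2)}$ | $B_J$ | $B_J\cup C_J$ |

Here $A_J=\{\varepsilon_j-\varepsilon_k\}$ and $D_J=\{\pm\varepsilon_j\pm\varepsilon_k\}$ with $j\ne k$, while $B_J=D_J\cup\{\pm\varepsilon_j\}$ and $C_J=D_J\cup\{\pm2\varepsilon_j\}$.

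**Lemma 1.2.** *For $X,Y\in\mathfrak k_{\mathbb C}^{(\alpha,n)}$ we have*
$$[e_n\otimes X,(e_n\otimes Y)^*]=\langle X,Y\rangle(\alpha^\sharp-nc).\tag{2}$$
*The root spaces of compact roots are one-dimensional.*

*Proof.* The bracket $[X,Y^*]$ lies in $\mathfrak t_{\mathbb C}$, and $\langle[X,Y^*],h\rangle=\langle X,[h,Y]\rangle=\alpha(h)\langle X,Y\rangle$ for $h\in i\mathfrak t$. Hence $[X,Y^*]=\langle X,Y\rangle\alpha^\sharp$. The cocycle contributes $-n\langle X,Y\rangle c$, which gives (2). If $X\perp Y$, then $[X^*,Y]=0$, so
$$0\le\|[X,Y]\|^2=\langle[[X^*,X],Y],Y\rangle=-(\alpha,\alpha)\|X\|^2\|Y\|^2 .$$
For $\alpha\ne0$ this forces $X=0$ or $Y=0$. ∎

For $a=(\alpha,n)\in\Delta_c$ the coroots are
$$\check\alpha=\frac{2\alpha^\sharp}{(\alpha,\alpha)},\qquad\check a=\check\alpha-\frac{2n}{(\alpha,\alpha)}\,c.\tag{3}$$
By (2) there is an $x_a\in\mathfrak g_{\mathbb C}^a$ with $[x_a,x_a^*]=\check a$. The group $\hat{\mathcal W}$ is generated by the reflections $r_a\mu=\mu-\mu(\check a)a$, and $\mathcal W$ by those with $n=0$.

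We call $\mu\in i\mathfrak t_{\mathfrak g}'$ *integral* if $\mu(\check a)\in\mathbb Z$ for all $a\in\Delta_c$. Then $\hat{\mathcal W}\mu$ lies in $\mu+\hat{\mathcal Q}$ and consists of integral weights. Note that $\Delta_c$ generates $\hat{\mathcal Q}$, because $\Delta_0\cap\Delta_1\neq\emptyset$.

### 1.2 Affine subalgebras

The letter $F$ always denotes a finite subset of $J$ with at least four elements. Put
$$\Delta_F:=\{(\alpha,n)\in\Delta_c:\alpha\in\operatorname{span}\{\varepsilon_j:j\in F\}\},\qquad\mathfrak h_F:=\mathbb Cc+\mathbb Cd+\sum_{(\alpha,0)\in\Delta_F}\mathbb C\check\alpha .$$
Let $\mathfrak g_F$ be the subalgebra generated by $\mathfrak h_F$ and the $\mathfrak g_{\mathbb C}^a$, $a\in\Delta_F$. Write $\hat{\mathcal W}_F$ and $\hat{\mathcal Q}_F$ for the Weyl group and root lattice of $\Delta_F$. Observe that $\mathfrak h_F$ separates the points of $\operatorname{span}\Delta_F$.

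In the seven cases, $\Delta_F$ is the set of real roots in the loop realization of the affine algebra of type $A_l^{(1)}$, $B_l^{(1)}$, $C_l^{(1)}$, $D_l^{(1)}$, $D_{l+1}^{(2)}$, $A_{2l-1}^{(2)}$, $A_{2l}^{(2)}$, respectively [Ka90, §§7.4, 8.3]. Choose any base $\alpha_1,\dots,\alpha_l$ of the finite root system $\{\alpha:(\alpha,0)\in\Delta_F\}$, and let $\theta$ be the highest element of $\{\alpha:(\alpha,1)\in\Delta_F\}$. Then a base of $\Delta_F$ is
$$a_0=(-\theta,-1),\quad a_1=(\alpha_1,0),\quad\dots,\quad a_l=(\alpha_l,0).\tag{4}$$
With this choice, roots of negative degree are positive.

**Lemma 1.3.**

(i) *$\mathfrak g_F$ is an affine Kac–Moody algebra with Cartan subalgebra $\mathfrak h_F$ and Chevalley generators $x_{a_i},x_{a_i}^*$. In particular, its homogeneous components are finite-dimensional, and the one of degree $0$ is $\mathbb Cc\oplus\mathfrak s_F\oplus\mathbb Cd$ for a simple $*$-subalgebra $\mathfrak s_F\subseteq\mathfrak k_{\mathbb C}^\phi$.*

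(ii) *The directed unions $\mathfrak g_J:=\bigcup_F\mathfrak g_F$ and $\mathfrak h_J:=\bigcup_F\mathfrak h_F$ are dense in $\mathfrak g_{\mathbb C}$ and $(\mathfrak t_{\mathfrak g})_{\mathbb C}$.*

*Proof.* (i) The $a_i$ are linearly independent, so are the $\check a_i$, and $\dim\mathfrak h_F=l+2$. We thus have a realization of the affine Cartan matrix. Moreover $[x_{a_i},x_{a_j}^*]=\delta_{ij}\check a_i$, since $a_i-a_j$ is not a root.

Consider the subalgebra generated by $\mathfrak h_F$ and the $x_{a_i},x_{a_i}^*$. It is spanned by $\mathfrak h_F$ and root vectors. A non-zero ideal meeting $\mathfrak h_F$ trivially would contain a root vector $x\neq0$. It would then contain $[x,x^*]$, which by (2) is a non-zero element of $\mathfrak h_F$. So no such ideal exists, and this characterizes the Kac–Moody algebra [Ka90, Prop. 1.4]. The subalgebra contains a root vector for each real root, so it equals $\mathfrak g_F$ by Lemma 1.2.

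(ii) Put $\mathfrak m^n:=\sum_{\alpha\in\Delta_n}\mathfrak k_{\mathbb C}^{(\alpha,n)}$ and $\mathfrak m:=\sum_n\mathfrak m^n$. The space $\mathfrak m+[\mathfrak m,\mathfrak m]$ is stable under $*$ and under brackets with all $\mathfrak t$-weight vectors. As $\mathfrak k$ is simple, it is dense in $\mathfrak k_{\mathbb C}$. Hence $\mathfrak m^n+\sum_k[\mathfrak m^k,\mathfrak m^{n-k}]$ is dense in $\mathfrak k_{\mathbb C}^n$, and its product with $e_n$ lies in $\mathfrak g_J$. The Fourier series of a smooth loop converges in $C^\infty$, so $\mathfrak g_J$ is dense. Finally, $\mathfrak h_J$ is dense because $A_J\subseteq\Delta_0$ spans a dense subspace of $i\mathfrak t'$ when $J$ is infinite. ∎

We write $S_F$ for the $1$-connected compact group with Lie algebra $\mathfrak s_F\cap\mathfrak k$. From the representation theory of Kac–Moody algebras we need the following.

**Theorem 1.4** ([Ka90, Lemma 10.1, Prop. 11.3, Thm. 11.7]). *Let $\Lambda\in\mathfrak h_F^*$ satisfy $\Lambda(d)\in\mathbb R$ and $\Lambda(\check a_i)\in\mathbb Z_{\ge0}$ for $0\le i\le l$. Then the simple $\mathfrak g_F$-module of highest weight $\Lambda$ is integrable and unitary, and its weight set is $\operatorname{conv}(\hat{\mathcal W}_F\Lambda)\cap(\Lambda+\hat{\mathcal Q}_F)$.*

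### 1.3 The group

By definition $G=\tilde G\rtimes_\tau\mathbb R$. Here $\tilde G$ is the $1$-connected central circle extension of the loop group $\mathcal L_\phi(K)$, with Lie algebra $\tilde{\mathfrak g}=\mathbb R\oplus\mathcal L_\phi(\mathfrak k)$, and $\tau_t$ is induced by translation of loops. We use three general facts, for which we refer to [Ne06, Prop. II.5.7, §§IV.1–2].

**(G1)** Like every central circle extension of a loop group with Banach target, $\tilde G$ is locally exponential: $\exp$ is a local diffeomorphism at $0$.

**(G2)** The left logarithmic derivative of $\exp$ at $x$ is $\kappa_x(y)=\int_0^1\operatorname{Ad}(\exp(-sx))y\,ds$.

**(G3)** A homomorphism from the Lie algebra of a $1$-connected compact Lie group into $\tilde{\mathfrak g}$ integrates to a homomorphism into $\tilde G$.

Apply (G3) to the copy of $\mathfrak{su}_2$ spanned by $x_a-x_a^*$, $i(x_a+x_a^*)$ and $i\check a$. This gives
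$$\exp(2\pi i\check a)=\mathbf 1\qquad\text{for }a\in\Delta_c.\tag{5}$$
In particular, all elements of $\hat T_G$ are integral.

## 2 $d$-minimal weights

We call $\lambda\in i\mathfrak t_{\mathfrak g}'$ *$d$-minimal* if $\lambda_d=\min(\hat{\mathcal W}\lambda)(d)$. In this section we attach a unitary $\mathfrak g_J$-module to each $d$-minimal integral weight and use it to describe the orbit $\hat{\mathcal W}\lambda$.

### 2.1 Ground vectors

**Definition 2.1.** A unit vector $v$ in a unitary $\mathfrak g_J$-module is a *ground vector of weight* $\lambda\in i\mathfrak t_{\mathfrak g}'$ if

- **(V1)** $hv=\lambda(h)v$ for $h\in\mathfrak h_J$;
- **(V2)** $xv=0$ for $x\in\mathfrak g_J$ of negative degree;
- **(V3)** $x_{(\alpha,0)}v=0$ for $\alpha\in\Delta_0$ with $\lambda(\check\alpha)\ge0$.

For $\mathfrak g_F$-modules we impose the same conditions on the elements of $\mathfrak g_F$.

**Lemma 2.2.** *For a ground vector $v$ of weight $\lambda$, the numbers $\langle x_1\cdots x_mv,v\rangle$ depend only on $\lambda$ and the $x_j$. This holds for $\mathfrak g_J$ and for each $\mathfrak g_F$.*

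*Proof.* We use induction on $m$. If $x_1\in\mathfrak h_J$, it contributes the factor $\lambda(x_1)$. If $x_1$ is a root vector, then (V2) or (V3) applies to $x_1^*$ or to $x_1$. In the first case the number is $0$. In the second it equals $\sum_{j\ge2}\langle x_2\cdots[x_1,x_j]\cdots x_mv,v\rangle$, where each term has $m-1$ factors. ∎

**Proposition 2.3.** *Let $\lambda$ be an integral weight with*
$$\lambda(\check a)\le0\qquad\text{for all }a=(\alpha,n)\in\Delta_c\text{ with }n>0.\tag{6}$$
*Then there is a unitary $\mathfrak g_J$-module $L(\lambda)$, generated by a ground vector $v_\lambda$ of weight $\lambda$, with the following properties.*

(i) *It is a sum of weight spaces, its weight set is $\mathcal P_\lambda$, and its $\lambda$-weight space is $\mathbb Cv_\lambda$.*

(ii) *$L(\lambda)=\bigoplus_{n\ge0}L_n$, where $d$ acts on $L_n$ by $\lambda_d+n$.*

(iii) *The spaces $L_n\cap U(\mathfrak g_F)v_\lambda$ are finite-dimensional. For $n=0$ this space is the highest weight $\mathfrak s_F$-module $U(\mathfrak s_F)v_\lambda$.*

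*Proof.* For each $F$ choose the base (4) such that $\lambda(\check\alpha_i)\ge0$ for $i\ge1$. By (6) also $\lambda(\check a_0)\ge0$. Theorem 1.4 gives a unitary module $L^F$ with a highest weight unit vector $v_F$, which satisfies (V1) and (V2). Condition (V3) is clear for positive $\alpha$. If $\alpha$ is negative and $\lambda(\check\alpha)\ge0$, then $\|x_{(\alpha,0)}v_F\|^2=-\lambda(\check\alpha)\le0$. So $v_F$ is a ground vector.

For $F\subseteq F'$, Lemma 2.2 shows that $Dv_F\mapsto Dv_{F'}$, $D\in U(\mathfrak g_F)$, is a well-defined isometric embedding $L^F\to L^{F'}$. Let $L(\lambda)$ be the direct limit and $v_\lambda$ the common image of the $v_F$.

The space $L^F$ is spanned by products of root vectors applied to $v_\lambda$. These are $\mathfrak h_J$-weight vectors with weights in $\lambda+\hat{\mathcal Q}_F$. Since $\mathfrak h_F$ separates the points of $\lambda+\operatorname{span}\Delta_F$, Theorem 1.4 identifies the set of these weights as $\operatorname{conv}(\hat{\mathcal W}_F\lambda)\cap(\lambda+\hat{\mathcal Q}_F)$. The highest weight $\lambda$ has multiplicity one. Taking the union over $F$ gives (i).

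The module $U(\mathfrak s_F)v_\lambda$ is an integrable highest weight module, hence finite-dimensional. Now (ii) and (iii) follow from (V2), Lemma 1.3(i) and the Poincaré–Birkhoff–Witt Theorem. ∎

### 2.2 Weyl group orbits

**Proposition 2.4.** *For an integral weight $\lambda$, the following are equivalent: $\lambda$ is $d$-minimal; $\lambda$ satisfies (6); $\lambda$ satisfies (1). In this case:*

(i) *$\|\bar\mu\|^2\le\|\bar\lambda\|^2+2\lambda_c(\mu_d-\lambda_d)$ for $\mu\in\mathcal P_\lambda$.*

(ii) *$\operatorname{Ext}(\operatorname{conv}\mathcal P_\lambda)=\hat{\mathcal W}\lambda$, and $\mathcal P_\lambda=\{\lambda\}$ if $\lambda_c=0$.*

(iii) *$\{\mu\in\hat{\mathcal W}\lambda:\mu_d=\lambda_d\}=\mathcal W\lambda$.*

*Proof.* Since $(r_a\lambda)_d=\lambda_d-n\lambda(\check a)$, a $d$-minimal weight satisfies (6). Conversely, under (6) all elements of $\hat{\mathcal W}\lambda$ are weights of $L(\lambda)$, so $\lambda$ is $d$-minimal by Proposition 2.3(ii).

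By (3) and $\Delta_n=-\Delta_n$, condition (6) says that
$$|\lambda(\check\alpha)|\le\frac{2n\lambda_c}{(\alpha,\alpha)}\qquad\text{for }n>0,\ \alpha\in\Delta_n .$$
This forces $\lambda_c\ge0$. As $\Delta_{n+2}=\Delta_n$, only $n=1,2$ then matter, and we obtain (1).

(i) Put $q(\mu):=\|\bar\mu\|^2-2\mu_c\mu_d$. For $a=(\alpha,n)\in\Delta_c$, formula (3) gives
$$q(\mu-sa)=q(\mu)+(\alpha,\alpha)\,s\,(s-\mu(\check a)).$$
So $q$ is $\hat{\mathcal W}$-invariant. It is convex on the hyperplane $\mu_c=\lambda_c$, which contains $\hat{\mathcal W}\lambda$. Hence $q\le q(\lambda)$ on $\operatorname{conv}(\hat{\mathcal W}\lambda)$.

(ii) We have $\operatorname{conv}\mathcal P_\lambda=\operatorname{conv}(\hat{\mathcal W}\lambda)$, so every extreme point lies in the orbit. If $\lambda_c>0$, the orbit lies on the graph $\mu_d=(\|\bar\mu\|^2-q(\lambda))/(2\lambda_c)$ of a strictly convex function, so all its points are extreme. If $\lambda_c=0$, then (1) shows that $\lambda$ vanishes on all coroots, and the orbit is $\{\lambda\}$.

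(iii) The group $\mathcal W$ does not change $\mu_d$. Conversely, an element $\mu\in\hat{\mathcal W}\lambda$ with $\mu_d=\lambda_d$ is a weight of one of the finite-dimensional highest weight modules $U(\mathfrak s_F)v_\lambda$. It therefore lies in $\operatorname{conv}(\mathcal W\lambda)$. Being extreme by (ii), it lies in $\mathcal W\lambda$. ∎

## 3 From semibounded representations to ground vectors

We now show that semiboundedness produces a ground vector. The main point is that a vector of maximal norm in a bounded set of integer sequences is singled out by finitely many of its coordinates.

**Theorem 3.1.** *Let $(\pi,\mathcal H)$ be an irreducible semibounded representation of $G$. Then $\pi$ or its dual has a smooth ground vector whose weight is integral and $d$-minimal.*

*Proof.* **Step 1: $W_\pi$ contains $i\cdot d$ or $-i\cdot d$.** By Lemma 1.3(ii), the open set $W_\pi$ contains an element $x$ of some $\mathfrak g_F$. The compact group $S_F\times\mathbb R/2\pi\mathbb Z$ acts through $\operatorname{Ad}(G)$, the second factor by translations. The orbit of $x$ lies in a finite-dimensional subspace of $\mathfrak g_F$, so its barycenter lies in its convex hull and hence in $W_\pi$. The barycenter commutes with $d$ and $\mathfrak s_F$, so it belongs to $\mathbb Ric+\mathbb Ri\cdot d$.

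By Schur's Lemma $c$ acts by a scalar, so $W_\pi+\mathbb Ric=W_\pi$. The open cone $W_\pi$ thus meets $\mathbb Ri\cdot d$, which proves the claim. Passing to the dual replaces $W_\pi$ by $-W_\pi$, so we may assume $i\cdot d\in W_\pi$.

**Step 2: the lowest eigenspace.** The element $\exp(2\pi i\cdot d)$ is central and acts by a scalar. Hence the closure of $\mathrm d\pi(d)$ is diagonalizable, with spectrum in a coset of $\mathbb Z$. It is bounded below because $s_\pi(i\cdot d)<\infty$. Let $E$ be its least eigenvalue and $\mathcal H_0$ the eigenspace. The projection onto $\mathcal H_0$ is
$$u\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-itE}\pi(\exp(ti\cdot d))u\,dt .$$
It preserves $\mathcal H^\infty$, as one sees by differentiating under the integral. So $V:=\mathcal H_0\cap\mathcal H^\infty$ is dense in $\mathcal H_0$. The space $V$ is invariant under $\mathfrak k^\phi$ and annihilated by all elements of negative degree.

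There is a constant $C$ with $s_\pi(i\cdot d\pm y)\le C$ for all small $y\in\mathfrak k^\phi$. For these $y$ and $u\in V$ we get
$$|\langle i\,\mathrm d\pi(y)u,u\rangle|\le(C+E)\|u\|^2 .$$
The action on $V$ therefore extends to a norm continuous $*$-representation $\rho:\mathfrak k_{\mathbb C}^\phi\to B(\mathcal H_0)$.

**Step 3: a weight of maximal norm.** Let $\Sigma$ be the spectrum of the commutative unital $C^*$-algebra generated by $\rho(\mathfrak t)$. Composing characters with $\rho$, we view $\Sigma$ as a non-empty bounded subset of $i\mathfrak t'$.

Write $\mu\in\Sigma$ as $\sum_j\mu_j\varepsilon_j$. For $\alpha=\varepsilon_j-\varepsilon_k\in\Delta_0$, relation (5) gives $\mu_j-\mu_k=\mu(\check\alpha)\in\mathbb Z$. Since $J$ is infinite and $\sum\mu_j^2<\infty$, all $\mu_j$ are integers and almost all vanish. The bounded integer-valued function $\sum_j\mu_j^2$ attains its maximum at some $\nu\in\Sigma$. By maximality, $\nu$ is the only element of $\Sigma$ that agrees with $\nu$ on the finite set $\operatorname{supp}\nu$.

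Define $h_j\in i\mathfrak t$ by $\varepsilon_k(h_j)=\delta_{jk}$. The spectrum of $\rho(h_j)$ is a finite set of integers. Choose a polynomial $p_j$ equal to $1$ at $\nu_j$ and to $0$ on the rest of this spectrum, and put
$$P:=\prod_{j\in\operatorname{supp}\nu}p_j(\rho(h_j)).$$
The Gelfand transform of $P$ is the characteristic function of $\{\nu\}$. Hence $P\ne0$ and $\rho(h)P=\nu(h)P$ for $h\in\mathfrak t$. As $V$ is dense and $PV\subseteq V$, we find a unit vector $v\in V$ of $\mathfrak t$-weight $\nu$.

**Step 4: $v$ is a ground vector.** The vector $v$ has a $\mathfrak t_{\mathfrak g}$-weight $\lambda\in\hat T_G$, which is integral by (5). Conditions (V1) and (V2) are clear. If $\alpha\in\Delta_0$ and $\lambda(\check\alpha)\ge0$, then $\|\nu+\alpha\|>\|\nu\|$. So $\nu+\alpha\notin\Sigma$, and (V3) follows. Finally, for $a\in\Delta_c$ of positive degree,
$$\lambda(\check a)=\langle[x_a,x_a^*]v,v\rangle=-\|x_av\|^2\le0 .$$
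Thus $\lambda$ is $d$-minimal by Proposition 2.4. ∎

## 4 Integration of the modules $L(\lambda)$

In this section we fix a $d$-minimal integral weight $\lambda$. We show that $G$ has exactly one irreducible smooth unitary representation with a ground vector of this weight.

### 4.1 An estimate independent of the rank

Let $\mathfrak a:=\mathfrak g_J\cap\tilde{\mathfrak g}_{\mathbb C}$, a dense graded $*$-subalgebra of $\tilde{\mathfrak g}_{\mathbb C}$. Choose $b$ with $\|[X,Y]\|\le b\|X\|\|Y\|$ on $\mathfrak k_{\mathbb C}$, and define a continuous norm on $\tilde{\mathfrak g}_{\mathbb C}$ by
$$\Big|zc+\sum_ne_n\otimes X_n\Big|:=(b+1)\Big(|z|+\sum_n(1+|n|)\|X_n\|\Big).$$
The norm of an element is the sum of the norms of its homogeneous components. The coefficient of $c$ in $[e_m\otimes X,e_n\otimes Y]$ has modulus at most $|m|\|X\|\|Y\|$, and $1+|m+n|\le(1+|m|)(1+|n|)$. It follows that
$$|[x,y]|\le|x|\,|y|,\qquad|x^*|=|x|.$$

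**Lemma 4.1.** *There is an integer $R\ge1$ such that $\|xu\|\le R\sqrt{n+1}\,|x|\,\|u\|$ for all $n\geq 0$, all $u\in L_n$ and all $x\in\mathfrak a$ of degree $0$.*

*Proof.* As $c$ acts by the scalar $\lambda_c$, it suffices to treat $x=x^*\in\mathfrak s_F$. Enlarging $F$, we may assume that $u$ lies in the finite-dimensional unitary $S_F$-module $L_n\cap U(\mathfrak g_F)v_\lambda$. The element $x$ is $S_F$-conjugate to some $h\in i\mathfrak t$ with $\|h\|=\|x\|$. Its eigenvalues on this module are therefore of the form $\bar\mu(h)$, with $\mu\in\mathcal P_\lambda$ and $\mu_d=\lambda_d+n$. By Proposition 2.4(i) they are bounded in modulus by $(\|\bar\lambda\|^2+2n\lambda_c)^{1/2}\|x\|$. ∎

We write $(R)_m:=R(R+1)\cdots(R+m-1)$.

**Lemma 4.2.** *For $x_1,\dots,x_m\in\mathfrak a$ we have*
$$\|x_1\cdots x_mv_\lambda\|\le2^m(R)_m\,|x_1|\cdots|x_m|.$$

*Proof.* Let $M_m$ be the supremum of $|\langle x_1\cdots x_mu,w\rangle|$ over unit vectors $u,w\in L_0$ and elements $x_j\in\mathfrak a$ with $|x_j|\le1$. Split $x_1=y_++y_0+y_-$ according to the sign of the degree. Each part has norm at most $1$, and both $y_+^*$ and $y_-$ annihilate $L_0$. Hence
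$$\langle x_1\cdots x_mu,w\rangle=\langle x_2\cdots x_mu,y_0^*w\rangle+\sum_{j=2}^m\langle x_2\cdots[y_-,x_j]\cdots x_mu,w\rangle .$$
Here $y_0^*w\in L_0$ has norm at most $R$ by Lemma 4.1. So $M_m\le(R+m-1)M_{m-1}$, and $M_0=1$ gives $M_m\le(R)_m$. For $|x_j|\le1$ we conclude that
$$\|x_1\cdots x_mv_\lambda\|^2\le M_{2m}\le\prod_{j=0}^{m-1}(R+2j)(R+2j+1)\le4^m(R)_m^2 .\qquad∎$$

### 4.2 Existence and uniqueness

Let $\mathcal H_\lambda$ be the Hilbert space completion of $L(\lambda)$.

**Theorem 4.3.** *There is a smooth unitary representation $\pi_\lambda$ of $G$ on $\mathcal H_\lambda$ such that $L(\lambda)\subseteq\mathcal H_\lambda^\infty$ and $\mathrm d\pi_\lambda$ extends the action of $\mathfrak g_J$. It is irreducible and its weight set is $\mathcal P_\lambda$.*

*Proof.* **Step 1: the action of $\tilde{\mathfrak g}$.** By Lemma 4.2, the map $(x_1,\dots,x_m)\mapsto x_1\cdots x_mv_\lambda$ extends to a multilinear map $B_m:\tilde{\mathfrak g}_{\mathbb C}^m\to\mathcal H_\lambda$ with the same bound. Let $\mathcal D\supseteq L(\lambda)$ be the span of the values of all $B_m$. By continuity,
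$$\langle B_{m+1}(x,\mathbf x),B_k(\mathbf y)\rangle=\langle B_m(\mathbf x),B_{k+1}(x^*,\mathbf y)\rangle .$$
As $\mathcal D$ is dense, $xB_m(\mathbf x):=B_{m+1}(x,\mathbf x)$ is a well-defined operator on $\mathcal D$. The commutation relations also extend by continuity, so $\mathcal D$ is a unitary $\tilde{\mathfrak g}_{\mathbb C}$-module.

For fixed $k$, the quotient $(R)_{m+k}/m!$ is a polynomial in $m$. Hence for each $u\in\mathcal D$ there is a polynomial $p_u$ with
$$\|x_1\cdots x_mu\|\le p_u(m)\,2^m\,m!\,|x_1|\cdots|x_m|\qquad\text{for }x_j\in\tilde{\mathfrak g}_{\mathbb C}.\tag{7}$$

**Step 2: exponentials.** By (7), $\mathcal D$ consists of analytic vectors for every $x\in\tilde{\mathfrak g}$. Nelson's theorem [RS75, Thm. X.39] says that a symmetric operator with a dense space of analytic vectors is essentially selfadjoint. So the closure of $x$ generates a unitary group $e^{tx}$, and
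$$e^xu=\sum_m\frac{x^mu}{m!}\qquad\text{for }|x|<\tfrac12,\ u\in\mathcal D .$$
By (7), this power series is a smooth function of $x$ on the ball $|x|<\frac12$ and may be differentiated termwise. In any associative algebra one has
$$\frac1{m!}\sum_{j=0}^{m-1}x^jyx^{m-1-j}=\sum_{j+k=m-1}\frac{x^j}{j!}\,\frac{(-\operatorname{ad}x)^ky}{(k+1)!}.$$
Apply this to $u$ and sum over $m$. The resulting double series converges absolutely by (7).

The curve $\gamma(s)=\operatorname{Ad}(\exp(-sx))y$ solves $\gamma'=-[x,\gamma]$, and $\operatorname{ad}x$ is bounded for $|\cdot|$. So $\gamma$ is given by the exponential series, and $\sum_k(-\operatorname{ad}x)^ky/(k+1)!$ converges to $\kappa_x(y)$ in this norm. We obtain
$$\frac{d}{ds}\Big|_{s=0}e^{x+sy}u=e^x\,\kappa_x(y)\,u.\tag{8}$$

**Step 3: the group law.** By (G1) there is an open $0$-neighborhood $\Omega\subseteq\{x\in\tilde{\mathfrak g}:|x|<\frac12\}$ which $\exp$ maps diffeomorphically onto an open set. Put $\pi(\exp x):=e^x$ for $x\in\Omega$. By (G2) and (8), every smooth curve $g(t)$ in $\exp\Omega$ satisfies
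$$\frac d{dt}\pi(g(t))u=\pi(g(t))\big(g(t)^{-1}g'(t)\big)u\qquad\text{for }u\in\mathcal D .$$
Choose an open convex symmetric $0$-neighborhood $\Omega_1\subseteq\Omega$ with $(\exp\Omega_1)^2\subseteq\exp\Omega$. For $x,y\in\Omega_1$, the function $f(t):=\pi(\exp x\exp ty)u$ on $[0,1]$ has the derivatives
$$f^{(m)}(t)=\pi(\exp x\exp ty)\,y^mu .$$
Their norms are $\|y^mu\|$, so by (7) the Taylor series of $f$ at $0$ converges to $f(1)$. This means
$$\pi(\exp x\exp y)=\pi(\exp x)\,\pi(\exp y).$$
As $\tilde G$ is $1$-connected, the monodromy principle extends this local homomorphism from $\exp\Omega_1$ to a homomorphism $\pi:\tilde G\to\mathrm U(\mathcal H_\lambda)$. The orbit map of each $u\in\mathcal D$ is smooth near $\mathbf 1$, hence everywhere, and $\mathrm d\pi(x)u=xu$.

**Step 4: translations.** Let $U_t$ be the unitary operator acting on $L_n$ by $e^{it(\lambda_d+n)}$. The relation
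$$U_t\,x_1\cdots x_mv_\lambda=e^{it\lambda_d}\,\tau_t(x_1)\cdots\tau_t(x_m)v_\lambda$$
holds for $x_j\in\mathfrak a$, and by continuity for $x_j\in\tilde{\mathfrak g}_{\mathbb C}$. Hence $U_t\pi(g)U_{-t}=\pi(\tau_tg)$ for $g$ near $\mathbf 1$, and so for all $g$. Thus $\pi_\lambda(g,t):=\pi(g)U_t$ is a representation of $G$. The vector $v_\lambda$ is smooth, since $\pi_\lambda(g,t)v_\lambda=e^{it\lambda_d}\pi(g)v_\lambda$. Therefore the dense subspace $\mathcal D=U(\tilde{\mathfrak g}_{\mathbb C})v_\lambda$ consists of smooth vectors.

**Step 5: weights and irreducibility.** As $\mathfrak h_J$ is dense, the weight vectors of $L(\lambda)$ are weight vectors for $\mathfrak t_{\mathfrak g}$. They span a dense subspace, so the weight set is $\mathcal P_\lambda$ and the $\lambda$-weight space is $\mathbb Cv_\lambda$. A bounded operator commuting with $\pi_\lambda(G)$ therefore acts by a scalar on $v_\lambda$, hence on $L(\lambda)$. This proves irreducibility. ∎

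**Proposition 4.4.** *An irreducible smooth unitary representation $(\pi,\mathcal H)$ of $G$ with a ground vector $v\in\mathcal H^\infty$ of weight $\lambda$ is equivalent to $\pi_\lambda$.*

*Proof.* Since $v$ is smooth, $x_1\cdots x_mv$ depends continuously on the $x_j\in\tilde{\mathfrak g}_{\mathbb C}$. By Lemma 2.2 and density,
$$\Phi(x_1\cdots x_mv_\lambda):=x_1\cdots x_mv$$
defines an isometry $\Phi:\mathcal H_\lambda\to\mathcal H$. For $u\in\mathcal D$ and $x\in\Omega_1$, the $m$th derivative of $\pi(\exp tx)\Phi u$ is $\pi(\exp tx)\Phi(x^mu)$. Taylor's formula and (7) give $\pi(\exp x)\Phi u=\Phi\,\pi_\lambda(\exp x)u$. So $\Phi$ intertwines the actions of the connected group $\tilde G$. It also intertwines the translations, because $d$ acts on $\Phi(L_n)$ by $\lambda_d+n$. As $\pi$ is irreducible, $\Phi$ is onto. ∎

## 5 Semiboundedness of the representations $\pi_\lambda$

It remains to see that $\pi_\lambda$ is semibounded. We keep the notation of Section 4 and show that $\tilde{\mathfrak g}$ acts by operators which grow more slowly than $d$.

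**Lemma 5.1.** *If $x\in\mathfrak a$ has degree $k\ge0$, then $\|xu\|\le R(n+1)^{3/4}|x|\,\|u\|$ for $u\in L_n$.*

*Proof.* For $k=0$ use Lemma 4.1. For $k>0$ let $\gamma_n$ be the norm of $x:L_n\to L_{n+k}$, with $\gamma_n=0$ for $n<0$. The norm of $x^*$ on $L_n$ is at most $\gamma_{n-k}$. From
$$\|xu\|^2=\|x^*u\|^2+\langle[x^*,x]u,u\rangle$$
and Lemma 4.1 we get $\gamma_n^2\le\gamma_{n-k}^2+R\sqrt{n+1}\,|x|^2$. Iterating at most $n+1$ times yields $\gamma_n^2\le R(n+1)^{3/2}|x|^2$. ∎

**Theorem 5.2.** *The representation $\pi_\lambda$ is semibounded. More precisely, $W_{\pi_\lambda}$ contains the open half-space $\{(z,\xi,t):t>0\}$.*

*Proof.* Write a smooth unit vector as $u=\sum_nu_n$ with $u_n\in\overline{L_n}$. Then $\sum_n n\|u_n\|^2<\infty$. Let $x\in\mathfrak a$ have degree $k\ge0$. For $w\in L_{n+k}$ we have $\langle xu,w\rangle=\langle u_n,x^*w\rangle$, where $u_n=0$ for $n<0$. So Lemma 5.1 bounds the components of $xu$, and the Cauchy–Schwarz inequality gives
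$$|\langle xu,u\rangle|\le R|x|\sum_{n\ge0}(n+1)^{3/4}\|u_n\|\,\|u_{n+k}\|\le R|x|\sum_{n\ge0}(n+1)^{3/4}\|u_n\|^2 .$$
Passing to $x^*$ gives the same final bound in negative degrees. By summing over homogeneous components it holds for all $x\in\mathfrak a$, and by continuity for all $x\in\tilde{\mathfrak g}$. Since $\langle\mathrm d\pi_\lambda(d)u,u\rangle=\lambda_d+\sum_nn\|u_n\|^2$, we obtain
$$s_{\pi_\lambda}(x+ti\cdot d)\le-t\lambda_d+\sup_{n\ge0}\big(R|x|(n+1)^{3/4}-tn\big).$$
The right hand side is locally bounded on the half-space $t>0$. ∎

**Proof of Theorem 1.** *The parameter sets.* Elements of $\hat T_G$ are integral by (5). Conversely, if $\lambda$ is integral and $d$-minimal, then $\hat{\mathcal W}\lambda$ consists of weights of $\pi_\lambda$ and so lies in $\hat T_G$. Hence $\mathcal P_d^+$ is the set of $d$-minimal integral weights, and $\hat{\mathcal W}\mathcal P_d^+\subseteq\mathcal P^+$.

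For $\mu\in\mathcal P^+$, the set $(\hat{\mathcal W}\mu)(d)\subseteq\mu_d+\mathbb Z$ has a minimum. Therefore $\mathcal P^+=\hat{\mathcal W}\mathcal P_d^+$. Proposition 2.4 now gives the characterization (1), the description of the extreme points, and the bijection $\mathcal P_d^+/\mathcal W\to\mathcal P^+/\hat{\mathcal W}$. An element $\mu\in\mathcal P^+\cap-\mathcal P^+$ has $\mu_c=0$, so it is fixed by $\hat{\mathcal W}$ by Proposition 2.4(ii). The bijection thus extends to $\pm\mathcal P_d^+/\mathcal W\cong\pm\mathcal P^+/\hat{\mathcal W}$.

*The representations.* For $\lambda\in\mathcal P_d^+$, the representation $\pi_\lambda$ is irreducible and semibounded with weight set $\mathcal P_\lambda$ (Theorems 4.3 and 5.2). Its dual $\pi_\lambda^*$ is irreducible and semibounded with weight set $\mathcal P_{-\lambda}$. By Theorem 3.1 and Proposition 4.4 there are no other irreducible semibounded representations. Since $\mathcal P_\lambda$ and $\hat{\mathcal W}\lambda$ determine each other, it only remains to show that equal weight sets imply equivalence. Let $\lambda,\mu\in\mathcal P_d^+$.

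If $\mathcal P_\lambda=\mathcal P_\mu$, then $\mu\in\mathcal W\lambda$ by Proposition 2.4(ii) and (iii). A unit vector of weight $\mu$ in $L(\lambda)$ lies in $L_0$, so it satisfies (V2). It also satisfies (V3). Indeed, $\mu(\check\alpha)\ge0$ implies $\|\bar\mu+\alpha\|>\|\bar\mu\|=\|\bar\lambda\|$, so $\mu+(\alpha,0)$ is not a weight by Proposition 2.4(i). Proposition 4.4 gives $\pi_\lambda\cong\pi_\mu$, and then also $\pi_\lambda^*\cong\pi_\mu^*$.

If $\mathcal P_\lambda=\mathcal P_{-\mu}$, then $0\le\lambda_c=-\mu_c\le0$, so the common weight set is $\{\lambda\}$. The representation $\pi_\mu^*$ is then one-dimensional, and all root vectors act by zero. Its unit vectors are ground vectors of weight $\lambda$, so $\pi_\mu^*\cong\pi_\lambda$ by Proposition 4.4. ∎

## 6 Perspectives and open problems

**Problem 6.1.** Lemmas 4.2 and 5.1 use only the grading, the norm $|\cdot|$ and the bound in degree zero. Step 1 of Theorem 3.1, on the other hand, relies on the semisimplicity of $\mathfrak s_F$. Can the method be combined with the isomorphisms in [MN15a] to treat all finite order automorphisms, as asked in [Ne14, Sect. 7]?

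**Problem 6.2.** The constant $R$ depends on $\|\bar\lambda\|$. Our estimates therefore say nothing about the discontinuous $d$-minimal weights discussed in [Ne14, Sect. 7], which lie outside Theorem 1. For which smaller loop algebras and stronger norms does Lemma 4.2 hold for such a weight?
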